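\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CONGEST}{\mathsf{CONGEST}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\view}{\operatorname{view}}
\newcommand{\Rel}{\operatorname{Rel}}

\title{A Tight Lower Bound for Stable Distributed Expander Routing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Expander routing is the basic communication tool of $\CONGEST$ algorithms on well-connected networks. The fastest known algorithm takes $2^{O(\sqrt{\log n})}$ rounds, even on cubic graphs of constant conductance. Chang and Saranurak [FOCS 2020] asked whether polylogarithmically many rounds suffice.

We show that the answer is no for algorithms whose executions have low sensitivity. Call an algorithm \emph{$S$-stable} if, as long as at most four edges or requests fail, what each vertex sees depends on at most $S$ edges and requests, and each of these affects at most $S$ vertices. We prove that an $S$-stable algorithm that routes on cubic expanders in $T$ rounds must satisfy
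\[
\log T\cdot\log S=\Omega(\log n).
\]
This holds with randomness, with messages of any size and content, and with $n^{0.99}$ bits of advice about the network. Hence $S\le 2^{O(\sqrt{\log n})}$ forces $T\ge 2^{\Omega(\sqrt{\log n})}$, and a polylogarithmic $T$ forces $S\ge n^{\Omega(1/\log\log n)}$. We also give an algorithm that matches the tradeoff. The question for unrestricted algorithms remains open.
\end{abstract}

\section{Introduction}

A network in the $\CONGEST$ model is an $n$-vertex graph whose vertices are processors with distinct identifiers. In each synchronous round, a processor may compute freely and send $O(\log n)$ bits over each of its edges. The processors do not know the graph. This paper studies how much that ignorance costs when the graph is an expander.

\paragraph{Expander routing.}
Suppose that the network has bounded degree and conductance $\phi$, and that every vertex has to send at most one message and receive at most one. Ghaffari, Kuhn, and Su~\cite{GKS17} solved this problem in $\poly(\phi^{-1})\cdot 2^{O(\sqrt{\log n\log\log n})}$ rounds with randomness. Ghaffari and Li~\cite{GL18} lowered the second factor to $2^{O(\sqrt{\log n})}$. Chang and Saranurak~\cite{CS20} gave the first efficient deterministic algorithm, and Chang, Huang, and Su~\cite{CHS24} improved it to match~\cite{GKS17}. See~\cite{HP26} for a recent overview.

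These algorithms are used for minimum spanning trees~\cite{GKS17}, PRAM simulation~\cite{GL18}, subgraph listing~\cite{CPSZ21}, and algorithms on general networks~\cite{HRG22}. Chang and Saranurak~\cite{CS20} named polylogarithmic round complexity as the final goal of this line of work, and asked whether routing is possible in $\poly(\phi^{-1},\log n)$ rounds, even with randomness.

\paragraph{Lower bounds.}
We know of no lower bound for this problem beyond the diameter, and the two standard methods do not apply. Two-party arguments fail because every cut of an expander can quickly carry the whole input of its smaller side. Arguments that compare the network with a tree stop after $O(\log n)$ rounds, when every neighborhood is the whole graph. The same limit appears in the recent lower bound of Danieli and Waizer~\cite{DW26} for triangle detection. For that problem, much larger bounds would imply new circuit lower bounds~\cite{EFFKO22}.

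\paragraph{Sensitivity.}
The sensitivity of a graph algorithm measures how much its output changes when an edge is deleted~\cite{VY21}. It has been used to prove locality lower bounds~\cite{FHY26}. The output of routing does not depend on the graph at all, so we measure the sensitivity of the \emph{execution} instead. This follows the approach of Rossman~\cite{Ros08,Ros14} in circuit complexity, who tracks the edges of a planted subgraph to which each gate is sensitive.

\subsection{Our Contribution}

We call the edges and the routing requests \emph{items}. The \emph{view} of a vertex consists of its input and everything it receives. For a fixed outcome of the coins, an item $e$ is \emph{pivotal} for a vertex $v$ if the failure of $e$ changes the view of $v$. Section~\ref{s:prelim} gives the details of the model.

\begin{definition}[Stability]\label{d:stable}
Let $D_k(v;I)$ be the set of items of an instance $I$ that are pivotal for $v$ after the failure of some set of at most $k-1$ other items. An algorithm is \emph{$S$-stable} on $I$ if every set $D_4(v;I)$ has at most $S$ items, and every item lies in at most $S$ of these sets.
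\end{definition}

The definition does not restrict what messages contain or how they are computed. An algorithm may code its messages, choose adaptively among alternatives, and react to missing edges. The natural scale for $S$ is $\poly(T)$, where $T$ is the number of rounds: a vertex receives $O(T)$ messages, and each has travelled over at most $T$ edges.

\begin{theorem}[Lower bound]\label{t:lower}
There is a constant $\phi_0>0$ such that the following holds for every fixed $0<\delta\le 1/4$ and all large even $n$. Consider a randomized $T$-round algorithm with unbounded messages and at most $n^{1-\delta}$ bits of advice. Suppose that on every routing instance on an $n$-vertex cubic graph of conductance at least $\phi_0$, it is correct and $S$-stable with probability at least $0.9$. Then
\[
\log(2T)\cdot\log(4S)>\frac{\delta}{10}\log n .
\]
\end{theorem}

\begin{corollary}[No stable polylogarithmic routing]
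If $S\le T^{O(1)}$ or $S\le 2^{O(\sqrt{\log n})}$, then $T\ge 2^{\Omega(\sqrt{\log n})}$. If $T\le\poly(\log n)$, then $S\ge n^{\Omega(1/\log\log n)}$.
\end{corollary}

The hard networks are random cubic graphs, so the bound far exceeds their diameter. It is caused only by the unknown topology. If the advice may contain the whole graph, which takes $O(n\log n)$ bits, then each source can sample a short random path to its destination as in~\cite{BFU94}, and both $T$ and $S$ are polylogarithmic.

The tradeoff in Theorem~\ref{t:lower} is tight up to the constant factor.

\begin{theorem}[Matching algorithm]\label{t:upper}
Let $K$ be an integer with $2^{\sqrt{\log n}}\le K\le n^{1/20}$. On graphs of bounded degree and conductance at least $\phi$, there is a randomized algorithm without advice that, with high probability, is correct and $\poly(\phi^{-1},K)$-stable. It takes $O(\phi^{-2}\log n)\cdot 2^{\log n/\log K}$ rounds with unbounded messages, and $\poly(\phi^{-1},K)$ rounds in $\CONGEST$.
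\end{theorem}

For constant $\phi$ and unbounded messages, the best possible stability is therefore $S=n^{\Theta(1/\log T)}$ throughout the range $\log^2 n\le T\le 2^{\sqrt{\log n}}$. In $\CONGEST$, the best possible value of $\max\{T,S\}$ is $2^{\Theta(\sqrt{\log n})}$.

\paragraph{What is not proved.}
Theorem~\ref{t:lower} falls short of a lower bound for all algorithms. An algorithm that builds a global BFS tree or computes global sums is typically not stable. The advice covers such a step only when its outcome is a short public string that depends on the graph and the coins. We have not checked whether the algorithms of~\cite{GKS17,GL18} are stable as published, and we make no claim about the deterministic ones. Theorem~\ref{t:upper} is a stable variant of the randomized algorithms, with the same dependence on $n$ as~\cite{GL18}.

\subsection{Preliminaries}\label{s:prelim}

Logarithms are in base two, and $[a,b]$ denotes a set of consecutive integers. ``With high probability'' means with probability $1-1/\poly(n)$.

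\paragraph{Instances.}
The vertices have identifiers $1,\dots,n$ and reach their edges through numbered ports. Learning the identifiers of the neighbors costs one round. A \emph{request} consists of a source, a destination, and an $O(\log n)$-bit payload, and is given to its source. Each vertex is the source of at most one request and the destination of at most one. An algorithm is \emph{correct} if each vertex outputs the payload addressed to it, or reports that there is none.

All vertices see a shared random string, which also serves for private coins. They also see an \emph{advice} string, which is an arbitrary function of the port-numbered graph and the random string.

\paragraph{Failures.}
For a set $A$ of items, the \emph{subinstance} $I-A$ is obtained as follows. The requests in $A$ are not given to their sources, and the edges in $A$ deliver the symbol $\bot$ in both directions in every round. A working edge never delivers $\bot$, although it may deliver an empty message. The coins and the advice stay fixed when items fail.

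An algorithm that is specified only for networks without failures may be extended in any way. For example, it may ignore its dead ports, which amounts to ordinary edge deletion.

We write $\view_v(H)$ for the input of $v$ together with the messages it receives in the subinstance $H$, listed by round and port. The only \emph{endpoint} of a request is its source. Thus every item is pivotal for its endpoints. The sets $D_k(v;H)$ are defined for subinstances as in Definition~\ref{d:stable}.

\paragraph{Random cubic graphs.}
A \emph{configuration} is a perfect matching of the $3n$ ports. A uniformly random configuration is a simple graph with probability $\Omega(1)$~\cite{Bol80}. Conditioned on this, it has conductance at least an absolute constant $\phi_0>0$ with probability $1-o(1)$~\cite{Bol88}.

\paragraph{Tail bounds.}
Let $X$ be a sum of independent variables with values between $0$ and $b$, and with mean $\mu$. Then $\Pr[|X-\mu|>\eta\mu]\le 2e^{-\eta^2\mu/3b}$ for $0<\eta\le1$, and $\Pr[X\ge 2M]\le e^{-M/3b}$ for $M\ge\mu$. The same bounds hold with $b=1$ for hypergeometric variables.

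\subsection{Technical Overview}

\paragraph{Closing edges.}
In a random graph, a short path between two prescribed vertices is a coincidence. We locate the coincidence in a single edge. Say that two vertices are one \emph{hop} apart if one has a request for the other, or if some view depends on an item at each of them. Stability says that each vertex has only $O(S^2)$ hops.

We show that every delivery path contains an edge $f$ whose endpoints are $O(\log T)$ hops apart \emph{in the network without $f$}. The rest of the network then predicts one endpoint of $f$ from the other, up to $S^{O(\log T)}$ choices. In a random graph this can happen for many edges only if $S^{O(\log T)}\ge n^{\Omega(1)}$. An encoding argument in the style of~\cite{GT00} makes this precise and also absorbs the advice.

\paragraph{Halving a gap.}
To find $f$, we maintain a subpath whose ends are few hops apart, whichever of its edges is removed. Consider the first value in the execution that depends on the whole subpath. It is computed from two values, neither of which does. In the main case each of them misses one end of the subpath, and one of the two missed parts has at most half the length. We move to that part at the price of one hop.

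\paragraph{Why four failures suffice.}
A value may depend on an edge of the path only after many other edges of the path have failed, and stability says nothing about such dependence. It cannot occur if failures on opposite sides of a cut edge never affect the same vertex. In that case only the nearest failure on each side matters. This property can fail, because information can travel around the cut edge. We take a minimal stretch of the path on which it fails, and show that the failure itself supplies a hop across the cut edge. So the argument never needs the network to look like a tree.

\paragraph{The algorithm.}
As in~\cite{GKS17}, random labels split the vertices recursively into $K$ classes. As in~\cite{GL18}, each level loses only a constant factor: we join two paths whose outer ends agree in one more label. This is the same doubling as in Wagner's generalized birthday algorithm~\cite{Wag02}, and a related recursion is used for short cycle decompositions~\cite{PY19}. We obtain stability by letting the fate of a path depend only on that path.

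\subsection{Organization}

Section~\ref{s:lower} proves Theorem~\ref{t:lower}, using the existence of closing edges as a black box. Section~\ref{s:closing} finds the closing edges. Section~\ref{s:upper} proves Theorem~\ref{t:upper}.

\section{The Lower Bound}\label{s:lower}

Fix the coins. For a cubic graph $G$, let $I$ be the instance in which every vertex $s$ has a request for $s+1\pmod n$, with payload $0$. Put $k=\log(2T)\ge1$.

\begin{definition}[Hop graph]
For a subinstance $H$, the graph $\Lambda(H)$ has vertex set $[1,n]$. Two vertices $x,y$ are adjacent if $y\equiv x\pm1\pmod n$, or if for some vertex $z$ both are endpoints of items in $D_3(z;H)$. In the second case we speak of a \emph{hop through $z$}. An edge $f$ of $G$ is \emph{closing} if its endpoints have distance at most $k$ in $\Lambda(I-f)$.
\end{definition}

The following lemma holds for every algorithm, stable or not. It is proved in Section~\ref{s:closing}.

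\begin{lemma}[Closing edge]\label{l:closing}
If a request $r$ is pivotal for its destination in $I$, then there is a closing edge $f$ such that $r$ is pivotal in $I$ for both endpoints of $f$.
\end{lemma}

\subsection{Combining Failures}

\begin{lemma}[Superposition]\label{l:super}
Let $A_1,\dots,A_\ell$ be disjoint sets of items of a subinstance $H$. Let $U_i$ be the set of vertices whose views in $H$ and $H-A_i$ differ. Suppose that the sets $U_i$ are pairwise disjoint. Then in $H-\bigcup_iA_i$, each vertex of $U_i$ has its view from $H-A_i$, and every other vertex has its view from $H$.
\end{lemma}

\begin{proof}
Put $A_0=\emptyset$. Let $i(v)$ be the index with $v\in U_{i(v)}$, or $0$ if there is none. We show by induction on the round that $v$ sees what it sees in $H-A_{i(v)}$. The endpoints of an item of $A_i$ lie in $U_i$, so the claim holds for the inputs and for the failed edges.

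Consider a working edge $\{u,v\}$, and let $\mu_i$ be the message from $u$ to $v$ in the current round of $H-A_i$. By induction, $u$ sends $\mu_{i(u)}$. We need this to equal $\mu_{i(v)}$, so assume $i(u)\ne i(v)$. We have $\mu_{i(u)}=\mu_0$, because either $i(u)=0$ or $v\notin U_{i(u)}$. We have $\mu_{i(v)}=\mu_0$, because either $i(v)=0$ or $u\notin U_{i(v)}$.
\end{proof}

Write $D(v)=D_4(v;I)$. Let $\Gamma$ be the graph on the items in which two items are adjacent if they lie in a common set $D(v)$. The next lemma extends our control from four failures to many, provided that most of them are far apart.

\begin{lemma}[Scattered failures]\label{l:scatter}
Let $F$ be a set of edges with pairwise distances at least $5$ in $\Gamma$, and let $B$ be a set of at most three items. Then for every vertex $v$,
\[
\view_v(I-F-B)=\view_v\bigl(I-((F\cup B)\cap D(v))\bigr).
\]
\end{lemma}

\begin{proof}
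For any set $C$ of at most four items,
\begin{equation}\label{e:four}
\view_v(I-C)=\view_v\bigl(I-(C\cap D(v))\bigr),
\end{equation}
since the items of $C\setminus D(v)$ can be restored one at a time without changing the view.

Consider the components of the subgraph of $\Gamma$ induced by $F\cup B$. A path between two edges of $F$ with its interior in $B$ would have length at most $4$. So each component contains at most one edge of $F$, and has at most four items. Each $D(v)$ is a clique of $\Gamma$, so it meets at most one component. By~\eqref{e:four}, the sets of vertices affected by different components are disjoint. Lemma~\ref{l:super} now gives $\view_v(I-F-B)=\view_v(I-C)$, where $C$ is the component that meets $D(v)$, or $C=\emptyset$ if there is none. Applying~\eqref{e:four} once more finishes the proof.
\end{proof}

\subsection{Compressing the Network}

Suppose that the conclusion of Theorem~\ref{t:lower} is false, that is,
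\begin{equation}\label{e:assume}
(4S)^{10k}\le n^{\delta}.
\end{equation}
Put $R=\lceil n^{1-\delta}\rceil$. We call $G$ \emph{compressible} if, for some advice string, there is a set $F$ of $R$ edges with the following properties.
\begin{itemize}
\item The maximum degree of $\Lambda(I-F)$ is at most $8S^2+2$.
\item The endpoints of every edge of $F$ have distance at most $k$ in $\Lambda(I-F)$.
\end{itemize}

\begin{lemma}[Routing implies compression]\label{l:compress}
Suppose that the algorithm is $S$-stable on $I$ and that at least $n/4$ requests are pivotal for their destinations. Then $G$ is compressible.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:closing} to each of these requests. At most $S$ requests are pivotal for any one vertex, so we obtain at least $n/(4S)$ distinct closing edges. For each such edge $f$, fix a path of length at most $k$ between its endpoints in $\Lambda(I-f)$. Let $Z(f)$ be the set of at most $k$ vertices through which its hops go.

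\paragraph{Choosing $F$.}
Draw an arc from $f$ to another closing edge $f'$ if their distance in $\Gamma$ is at most $4$, or if $f'\in D(z)$ for some $z\in Z(f)$. The degrees of $\Gamma$ are less than $S^2$, so every out-degree is at most $S^8+kS\le 2kS^8$. A digraph with out-degrees at most $d$ has an independent set containing a $1/(2d+1)$ fraction of its vertices. Hence there is an independent set of size at least $n/(20kS^9)$. By~\eqref{e:assume} this is at least $2n^{1-\delta}\ge R$. Let $F$ consist of $R$ of its edges, and put $H=I-F$.

\paragraph{Degrees.}
By Lemma~\ref{l:scatter}, an item outside $D(v)$ is not pivotal for $v$ in $H$ after at most two further failures. So $D_3(v;H)\subseteq D(v)$. A vertex is an endpoint of at most four items. Each of them lies in at most $S$ sets, and the items of each set have at most $2S$ endpoints. Thus $\Lambda(H)$ has maximum degree at most $8S^2+2$.

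\paragraph{Distances.}
Let $f\in F$ and $z\in Z(f)$. It suffices to show that $D_3(z;I-f)\subseteq D_3(z;H)$, since then the path fixed for $f$ survives in $\Lambda(H)$.

Let $e$ be pivotal for $z$ in $I-f-A$, where $|A|\le2$. Then $e\in D(z)$, and by~\eqref{e:four} we may assume $A\subseteq D(z)$. The choice of $F$ gives $F\cap D(z)\subseteq\{f\}$, so $A\cup\{e\}$ is disjoint from $F$. By Lemma~\ref{l:scatter} and~\eqref{e:four}, we have $\view_z(H-B)=\view_z(I-f-B)$ both for $B=A$ and for $B=A\cup\{e\}$. So $e$ is pivotal for $z$ in $H-A$.
\end{proof}

\begin{lemma}[Compression is rare]\label{l:rare}
For every outcome of the coins, a uniformly random cubic graph is compressible with probability $o(1)$.
\end{lemma}

\begin{proof}
Let $m=3n/2$. The graph $\Lambda(I-F)$ is determined by the advice and by the partial matching of the ports formed by the $m-R$ working edges. There are at most $2^{R+1}$ advice strings.

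Each configuration contains $\binom mR$ such partial matchings, and each partial matching extends to $(2R-1)!!\ge R!$ configurations. So the number of partial matchings is at most $\binom mR/R!$ times the number of configurations.

Fix the advice and a partial matching whose hop graph has maximum degree at most $8S^2+2$. By~\eqref{e:assume}, each ball of radius $k$ in the hop graph has at most $(4S)^{2k}\le n^{\delta/5}$ vertices. To recover $F$, repeatedly take the first unmatched port and name its partner. Each step has at most $3n^{\delta/5}$ choices. Hence the fraction of configurations that are compressible simple graphs is at most
\[
2^{R+1}\,\frac{\binom mR}{R!}\,\bigl(3n^{\delta/5}\bigr)^R
\le 2\left(\frac{9e^2\,n^{1+\delta/5}}{R^2}\right)^{R}
\le 2\bigl(9e^2n^{-0.45}\bigr)^R=o(1).
\]
Conditioning on simplicity increases this by a constant factor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
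Assume~\eqref{e:assume}, and choose $G$ and the coins at random. For each request $r$, both $I$ and $I-r$ are legal instances, and they have the same advice. With probability at least $0.8-o(1)$, the algorithm is correct on both. The destination of $r$ then has different outputs in the two, so $r$ is pivotal for it.

The expected number of requests that are pivotal for their destinations is therefore at least $0.79n$. This number never exceeds $n$, so it is at least $n/4$ with probability at least $0.72$. The algorithm is $S$-stable on $I$ with probability at least $0.89$. By Lemma~\ref{l:compress}, $G$ is compressible with probability at least $0.61$. This contradicts Lemma~\ref{l:rare}.
\end{proof}

\section{Finding a Closing Edge}\label{s:closing}

This section proves Lemma~\ref{l:closing}. Let the request $r$ from $s$ to $t$ be pivotal for $t$, and compare the executions on $I$ and $I-r$. Initially only the view of $s$ differs. A view that first differs in some round has a neighbor whose view differed earlier. Tracing back from $t$ gives a simple path
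\[
s=v_0,v_1,\dots,v_L=t,\qquad 1\le L\le T,
\]
such that $r$ is pivotal for every $v_i$. We will find the closing edge on this path.

Put $e_0=r$, and $e_i=\{v_{i-1},v_i\}$ for $i\ge1$. For $A\subseteq[0,L]$, let $z[A]$ be the view of a vertex $z$ when the items $e_i$ with $i\in A$ fail. For a function $\rho$ of a view, we write $\rho[A]$ in the same way.

\subsection{Clean Intervals}

Let $W=[p,q]$ and $p<c<q$. A vertex $z$ \emph{bridges $c$ in $W$} if there are sets $A^-\subseteq[p,c-1]$ and $A^+\subseteq[c+1,q]$ with
\[
z[\{c\}\cup A^-]\ne z[\{c\}]\qquad\text{and}\qquad z[\{c\}\cup A^+]\ne z[\{c\}].
\]
The interval $W$ is \emph{clean} if no vertex bridges any index in it. Subintervals of a clean interval are clean, and so are intervals with at most two elements.

\begin{lemma}[One side only]\label{l:side}
Let $W$ be clean, let $c\in W$, and let $z$ be a vertex. On the sets $A\subseteq W$ that contain $c$, the view $z[A]$ does not depend both on the part of $A$ to the left of $c$ and on the part to its right.
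\end{lemma}

\begin{proof}
This is trivial if $c$ is an end of $W$. Otherwise, let $A^-$ and $A^+$ be the two parts of $A$. Since $W$ is clean, they affect disjoint sets of vertices in $I-e_c$, so Lemma~\ref{l:super} applies. If no right part alone affects $z$, it gives $z[A]=z[\{c\}\cup A^-]$ for all $A$. Otherwise no left part alone affects $z$, and it gives $z[A]=z[\{c\}\cup A^+]$ for all $A$.
\end{proof}

\begin{lemma}[Nearest failures]\label{l:near}
Let $W$ be clean, and let $\rho$ be a function of the view of a vertex $z$. Suppose that $\rho[A]\ne\rho[A\cup\{i\}]$, where $i\in W$ and $A\subseteq W\setminus\{i\}$. Let $A'$ consist of the nearest element of $A$ on each side of $i$, where one exists. Then $\rho[A']\ne\rho[A'\cup\{i\}]$.
\end{lemma}

\begin{proof}
Let $c$ be the nearest element of $A$ to the left of $i$, if there is one. Given that $e_c$ fails, the view of $z$ depends on the part to the right of $c$, which contains $i$. By Lemma~\ref{l:side}, removing the elements to the left of $c$ changes neither $z[A]$ nor $z[A\cup\{i\}]$. Then do the same on the other side of $i$.
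\end{proof}

From now on, let $M\ge1$ be the largest index such that $[0,M]$ is clean.

\begin{definition}[Gap]
A \emph{gap of cost $h$} is a nonempty interval $[a,b]\subseteq[1,M]$ such that, for every $f\in[a,b]$, the vertices $v_{a-1}$ and $v_b$ have distance at most $h$ in $\Lambda(I-e_f)$.
\end{definition}

\begin{lemma}[First gap]\label{l:first}
There is a gap of cost $1$.
\end{lemma}

\begin{proof}
If $M=L$, take $[1,L]$, since $s$ and $t$ are adjacent in every hop graph.

Otherwise put $q=M+1$, and let $p$ be the largest index such that $[p,q]$ is not clean. Let $z$ bridge $c$ in $[p,q]$. Both $[p,q-1]$ and $[p+1,q]$ are clean. Consider the two functions
\begin{align*}
g^-(A)&=z[A\cup\{c\}] &&\text{for }A\subseteq[p,q-1]\setminus\{c\},\\
g^+(A)&=z[A\cup\{c\}] &&\text{for }A\subseteq[p+1,q]\setminus\{c\}.
\end{align*}
Since $z$ bridges $c$, the function $g^-$ depends on some index to the left of $c$. By Lemma~\ref{l:side}, it depends on no index to the right. Let $y<c$ be the largest index on which it depends. Symmetrically, let $y'>c$ be the smallest index on which $g^+$ depends. We claim that $[y+1,y'-1]$ is a gap of cost $1$. It contains $c$ and lies in $[p+1,q-1]\subseteq[1,M]$.

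Let $f$ be an index in this interval. There is a set $A\subseteq[p,y-1]$ with $g^-(A)\ne g^-(A\cup\{y\})$. By Lemma~\ref{l:near} we may take $|A|\le1$. Either $f=c$, or $g^-$ does not depend on $f$. In both cases,
\[
z[A\cup\{c,f\}]\ne z[A\cup\{c,f,y\}].
\]
So $e_y\in D_3(z;I-e_f)$. The same argument with $g^+$ gives $e_{y'}\in D_3(z;I-e_f)$. As $v_y$ is an endpoint of $e_y$ and $v_{y'-1}$ is an endpoint of $e_{y'}$, there is a hop between them through $z$.
\end{proof}

\subsection{Halving a Gap}

We break the execution into a sequence of \emph{records}. The sequence starts with the \emph{basic} records: the input of each vertex, and for each port, whether it works. Then, round by round and for each vertex $v$ and each of its ports, we add two records.
\begin{itemize}
\item The message received on this port in this round. It is determined by whether the port works and by the view of the neighbor after the previous round.
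\item The part of the view of $v$ up to and including this message. It is determined by the previous such part and the message.
\end{itemize}
Thus each basic record depends on at most one item. On the subinstances of $I$, each other record is a function of two earlier records, which we call its \emph{parents}. Every record is a function of the final view of one vertex, its \emph{owner}.

Let $\Rel(\rho)$ be the set of indices on which the record $\rho$ depends, as a function of $A\subseteq[0,M]$. If $\rho$ has parents $\rho_1$ and $\rho_2$, then $\Rel(\rho)\subseteq\Rel(\rho_1)\cup\Rel(\rho_2)$.

\begin{lemma}[Records give hops]\label{l:hops}
Let $\rho$ be a record with owner $z$, and let $f\in[1,M]\setminus\Rel(\rho)$. Then $e_i\in D_3(z;I-e_f)$ for every $i\in\Rel(\rho)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:near}, $\rho[A]\ne\rho[A\cup\{i\}]$ for some $A\subseteq[0,M]$ with $|A|\le2$. Adding $f$ to both sets changes neither value.
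\end{proof}

\begin{lemma}[A covering record]\label{l:cover}
The final view $\rho$ of $z=v_M$ satisfies $[1,M]\subseteq\Rel(\rho)$.
\end{lemma}

\begin{proof}
We have $M\in\Rel(\rho)$, because $z$ is an endpoint of $e_M$. Suppose that some $c\in[1,M-1]$ is not in $\Rel(\rho)$. Since $r$ is pivotal for $z$,
\[
z[\{0,c\}]=z[\{0\}]\ne z[\emptyset]=z[\{c\}].
\]
Also $z[\{c,M\}]\ne z[\{c\}]$, again because $z$ is an endpoint of $e_M$. So $z$ bridges $c$ in the clean interval $[0,M]$, a contradiction.
\end{proof}

\begin{lemma}[Halving]\label{l:halve}
Let $P$ be a gap of cost $h$ with $|P|\ge2$. Then there is a gap $P'\subsetneq P$ that either has cost $1$, or has cost $h+1$ and satisfies $|P'|\le|P|/2$.
\end{lemma}

\begin{proof}
Write $P=[a,b]$. Take the earliest record $\rho$ with $P\subseteq\Rel(\rho)$, which exists by Lemma~\ref{l:cover}. It is not basic, so it has parents $\rho_1$ and $\rho_2$. A \emph{hole} of a parent $\rho_i$ is a maximal subinterval of $P$ that is disjoint from $\Rel(\rho_i)$. Both parents have a hole, by the choice of $\rho$. The holes of $\rho_1$ are disjoint from those of $\rho_2$, because $P\subseteq\Rel(\rho_1)\cup\Rel(\rho_2)$.

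\paragraph{Case 1: some hole $[a',b']$ contains neither $a$ nor $b$.}
The corresponding parent depends on $a'-1$ and on $b'+1$. By Lemma~\ref{l:hops}, for every $f\in[a',b']$ there is a hop between $v_{a'-1}$ and $v_{b'}$ in $\Lambda(I-e_f)$. So $[a',b']$ is a gap of cost $1$.

\paragraph{Case 2: every hole contains $a$ or $b$.}
Since the holes are disjoint, each parent has exactly one. One of the two holes contains $a$ and the other contains $b$. Let $P'$ be the shorter, so that $|P'|\le|P|/2$. By symmetry, assume that $P'=[a,b']$ is the hole of $\rho_1$. Then $[b'+1,b]\subseteq\Rel(\rho_1)$.

Let $f\in P'$. By Lemma~\ref{l:hops}, there is a hop between $v_{b'}$ and $v_b$ in $\Lambda(I-e_f)$. In the same graph, $v_b$ is within distance $h$ of $v_{a-1}$, because $f\in P$. So $P'$ is a gap of cost $h+1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:closing}]
Start with the gap of Lemma~\ref{l:first}, and apply Lemma~\ref{l:halve} until the gap is a single index $f$. Throughout, the gap $P$ and its cost $h$ satisfy $h+\log|P|\le1+\log L$. The final cost is therefore at most $1+\log T=k$, and $e_f$ is a closing edge. Its endpoints lie on the path, so $r$ is pivotal for both.
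\end{proof}

\section{Stable Expander Routing}\label{s:upper}

This section proves Theorem~\ref{t:upper}. Let $\Delta=O(1)$ bound the degrees. In one step, a \emph{walk} takes each port of its current vertex with probability $1/(2\Delta)$, and otherwise stays. The transition matrix is symmetric. By Cheeger's inequality, after $\tau=O(\phi^{-2}\log n)$ steps the position is within total variation distance $n^{-10}$ of uniform.

Put $d=K^{10}$, and let $j$ be the least integer with $n/K^j\le K^{17}$. Then $n/K^j>K^{16}$. Also $j\le\log n/\log K\le\log K$, so $2^j\le K$.

\subsection{The Algorithm}

The shared random string gives each identifier $v$ independent uniform \emph{digits} $x_1(v),\dots,x_j(v)\in[1,K]$. The \emph{level-$i$ class} of $v$ consists of the vertices with the same first $i$ digits.

At level $i$ we build a directed multigraph $A_\beta$ on the vertices for each binary string $\beta$ of length $j+1-i$. Each arc is realized by a walk in the network that ends at its head. The walk starts at the tail, except when $\beta$ is all zeros. In that case the arc carries the request addressed to its tail, and its walk starts at the source of that request.

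\begin{description}
\item[Level 0:] For each nonzero $\beta$, every vertex $u$ starts $d$ walks of length $\tau$. A walk that ends at $w$ is an arc $(u,w)$ of $A_\beta$. For the zero string, the source of a request for $t$ starts $d$ walks, and a walk that ends at $w$ is an arc $(t,w)$. In both cases $w$ reports the arc back along the walk.
\item[Level $i+1$:] Consider an arc $(u,w)$ of $A_{\beta0}$ and an arc $(w,u')$ of $A_{\beta1}$ with $x_{i+1}(u)=x_{i+1}(u')$. With probability $K/d$, the vertex $w$ \emph{joins} them into an arc $(u,u')$ of $A_\beta$. It reports the new arc along both walks.
\item[Delivery:] Level $j$ consists of $A_0$ and $A_1$. For every arc of $A_0$ and every arc of $A_1$ with the same tail $t$ and the same head $w$, the vertex $w$ sends the payload to $t$ backwards along the second walk.
\end{description}

A level-$0$ arc is named by $\beta$, its tail, and a number in $[1,d]$. A joined arc is named by the names of its two parts. All random choices are read from the shared string at positions determined by these names, so failures do not change them. A message sent over a failed edge is lost, and nothing replaces it.

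Each message moves by one step of its walk per round, and level $i$ is allotted $O(2^i\tau)$ rounds. With unbounded messages, the algorithm takes $O(2^j\tau)$ rounds, as claimed.

\subsection{Analysis}

Withdrawing a request removes only the arcs that carry it. We may therefore add dummy requests and assume that the requests form a permutation. There are at most $n^2$ walks at level $0$. At a cost of $n^{-8}$ in probability, we treat their ends as independent and uniform.

\paragraph{Symmetry.}
Condition on the first $i$ digits of all vertices. By induction on $i$, the level-$i$ multigraphs are independent of each other and of the later digits, and their arcs stay inside level-$i$ classes. Moreover, the distribution of each is invariant under the permutations that preserve these classes. Hence the set of out-neighbors of $u$ other than $u$ is, given its size, a uniformly random subset of the rest of its class.

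With high probability, all level-$i$ classes have size within a factor $2$ of $n/K^i$. Each bad event below has probability $e^{-\Omega(K)}$, and there are polynomially many of them.

\begin{lemma}[Regularity]\label{l:reg}
Let $\epsilon_i=5^iK^{-3}$. With high probability, the following hold at every level $i\le j$.
\begin{enumerate}
\item All in-degrees and out-degrees are in the range $(1\pm\epsilon_i)d$.
\item No multigraph has more than $K$ parallel arcs from one vertex to another, or more than $K$ loops at a vertex.
\item Each level-$0$ arc is part of at most $8^iK$ level-$i$ arcs.
\end{enumerate}
\end{lemma}

\begin{proof}
For large $n$ we have $\epsilon_j\le5^{\log K}K^{-3}\le1/10$. At level $0$, the out-degrees are exactly $d$, and the in-degrees are binomial with mean $d$. The multiplicities are binomial with mean at most $1$. So the claims hold there. We now pass from level $i<j$ to level $i+1$. A \emph{pair} from $u$ to $u'$ consists of an arc $(u,w)$ of $A_{\beta0}$ and an arc $(w,u')$ of $A_{\beta1}$.

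\paragraph{Multiplicities.}
Fix $u$ and $u'$. Condition only on the first $i$ digits, on $A_{\beta1}$, and on the number of out-neighbors of $u$ other than $u$ in $A_{\beta0}$. We may restrict attention to the case where this number and the in-degree of $u'$ are at most $2d$, and the class has size at least $K^{17}/2$. By symmetry, the number of middle vertices $w\ne u$ is hypergeometric with mean at most $9K^3$. So there are at most $K^4$ middle vertices, and by Property~2 at most $K^6$ pairs from $u$ to $u'$. Each is joined with probability at most $K^{-9}$. This gives Property~2 at level $i+1$.

\paragraph{Degrees.}
Now condition on level $i$ and on $x_{i+1}(u)$. The number of pairs from $u$ is in the range $(1\pm\epsilon_i)^2d^2$. Group them by their last vertex $u'$. Each group has size at most $K^6$, and the groups with $u'\ne u$ pass the digit test independently with probability $1/K$. The expected number of passing pairs is $\Theta(K^{19})$. So the number of passing pairs is within a factor $1\pm K^{-3}$ of a $1/K$ fraction of all pairs from $u$.

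The number of joined pairs has mean $\Theta(K^{10})$, so joining contributes another factor $1\pm K^{-3}$. The new out-degree is therefore in the range $(1\pm\epsilon_i)^4d$, which lies within $(1\pm5\epsilon_i)d$. The argument for in-degrees is the same.

\paragraph{Reuse.}
By Properties~1 and~2, for every vertex $w$ and every value of the next digit, at most $4d/K$ arcs of $A_{\beta1}$ leave $w$ towards a head with that digit. The same holds for the tails of the arcs of $A_{\beta0}$ entering $w$. So each level-$i$ arc is joined at most $4$ times in expectation. A set of at most $8^iK$ arcs of one multigraph thus yields a binomial number of new arcs, with mean at most $4\cdot8^iK$. This number is at most $8^{i+1}K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
We check correctness, load, and stability in turn.

\paragraph{Correctness.}
A payload is only ever delivered to its own destination. By Lemma~\ref{l:reg}, each vertex $t$ has at least $K^9/2$ out-neighbors other than itself in each of $A_0$ and $A_1$. Given their sizes, these two sets are independent uniform subsets of a set of size at most $2K^{17}$. They are disjoint with probability at most $e^{-K/8}$. So every payload is delivered with high probability.

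\paragraph{Load.}
Each vertex starts $2^{j+1}d$ walks, and the transition matrix is doubly stochastic. With high probability, each vertex therefore holds at most $2^{j+2}d$ level-$0$ walks at every step. By Property~3, each vertex lies on the walks of at most $\tau K^{O(1)}$ arcs, and each request is carried by at most $K^{O(1)}$ arcs. By Property~2, each arc takes part in at most $K$ deliveries. Every message describes a walk of length at most $2^{j+1}\tau$. So each edge carries $\poly(\tau,K)$ bits per round, and each round can be simulated in $\poly(\tau,K)$ rounds of $\CONGEST$.

\paragraph{Stability.}
Every message that is received in a subinstance is also received in $I$. Conversely, a message of $I$ is received in a subinstance exactly when the edges of its walk, and its request if it carries one, have not failed. Here the walk of a message is the part travelled so far by an unfinished level-$0$ walk, the walk of the reported arc, or the two walks used for a delivery.

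Thus the view of $v$ depends only on the items of which $v$ is an endpoint and on the items of the messages that $v$ receives in $I$. By the load bounds, these are $\poly(\tau,K)$ items, and each item belongs to $\poly(\tau,K)$ messages. This holds for any number of failures. It also holds for the $\CONGEST$ simulation, if the messages of a round are sent in a fixed order. Since $K\ge\log n$, we have $\poly(\tau,K)=\poly(\phi^{-1},K)$.
\end{proof}

\section{Conclusions and Open Questions}

For stable algorithms, the factor $2^{\Theta(\sqrt{\log n})}$ in expander routing is necessary. Any polylogarithmic-round algorithm must have executions in which, with at most four failures, some vertex depends on $n^{\Omega(1/\log\log n)}$ items or some item affects that many vertices. The main step of the proof, Lemma~\ref{l:closing}, is a statement about arbitrary algorithms and graphs. Stability is used only to count closing edges.

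\paragraph{Open questions.}
The main question is whether the lower bound holds without stability. Two intermediate steps seem natural. First, can $D_4$ be replaced by $D_1$, or by a bound on the average sensitivity? Second, our proof never uses the message size. Can it be used to show that a polylogarithmic-round $\CONGEST$ algorithm needs $S\ge n^{\Omega(1)}$?

Our results do not address the other goal stated in~\cite{CS20}, a deterministic polylogarithmic-round expander decomposition.

\end{document}
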